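\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\PCob}{{\underline\Omega}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\hook}{\hookrightarrow}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof of the projective bundle formula\\ in derived algebraic cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Annala's projective bundle formula for universal precobordism and all of its bivariant quotients. Trivial bundles are treated by one explicit double point degeneration, defined over $\Zb$. The general case follows by embedding a twist of the bundle into a trivial one and factoring a power series. The argument uses no derived blowups, no formal group law and no splitting principle. It applies to every qcqs derived scheme with an ample line bundle, Noetherian or not.
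\end{abstract}

\section{Introduction}

The projective bundle formula is the computation on which the theory of Chern classes rests. For most cohomology theories it is reduced to the case of a trivial bundle by cutting the base into pieces. Levine and Morel \cite{LM} do this for algebraic bordism in characteristic $0$ with their localization sequence, and in the setting of motivic spectra one uses Zariski descent \cite{AI}. Neither tool is known to be available, in general, for the \emph{universal precobordism} $\PCob$. This is the bivariant theory of derived schemes, introduced by Annala and Yokura \cite{AY}, that is presented by a derived form of the double point relations of Levine and Pandharipande \cite{LP}.

The formula holds nevertheless, and this is the main theorem of Annala's thesis \cite[Section 5.1]{thesis}. Let $\Bb$ be a bivariant quotient of $\PCob$ and let $X \to Y$ be a morphism of derived schemes, where $X$ is Noetherian, has finite Krull dimension and carries an ample line bundle. The theorem says that, for a vector bundle $E$ of rank $r$ on $X$, the first $r$ powers of the Euler class of $\Oc(1)$ give an isomorphism
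$$\Bb(X \to Y)^{\oplus r} \cong \Bb(\Pb(E) \to Y).$$
Trivial bundles were treated in \cite{AY}, and general bundles on quasi-projective derived schemes in \cite{chern}. The argument was reworked in \cite{base} and streamlined in \cite{thesis}, whose proof is the simplest earlier one we know. It still has many stages. Derived blowups \cite{KR} are used to prove an extended double point relation. Together with computations in auxiliary theories of cycles with bundles, this yields a formal group law. Another infinite expansion yields a splitting principle. Finally, the group of $\Pb(E)$ is embedded into that of $\Pb^\infty \times X$, and its image is determined on a flag bundle.

Our proof needs none of these stages. It consists of three observations.
\begin{enumerate}
\item Scaling one coordinate degenerates the identity of $\Pb^n$ to a constant map, and the remaining terms of the resulting double point relation see only a hyperplane. Hence a class that vanishes on a hyperplane comes from a point, and the formula for trivial bundles follows by induction.
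\item If $F$ is a subbundle of $\Oc^{\oplus N}$, then the class of the diagonal of $\Pb(F)$ extends to $\Pb^{N-1} \times \Pb(F)$. Hence every class on $\Pb(F)$ extends to $\Pb^{N-1}_X$.
\item If $G = \Oc^{\oplus N}/F$, then $e(F(1))\, e(G(1)) = z^N$ as power series in $z = e(\Oc(1))$. This identity shows that $e(F(1))$ generates the relations, and that it is subject to Weierstrass division.
\end{enumerate}
The outcome, Theorem \ref{thm:pbf}, is Annala's theorem without the Noetherian and dimension hypotheses.

Several ingredients are borrowed. The elementary facts of Section \ref{sect:background} appear in \cite{thesis}, and we reprove them so as to rely on that work only for the definition of the theory. The family in the first step is a deformation to the normal cone of a divisor. Such deformations also drive the proof in \cite{AY}, where they are iterated along an infinite tower of $\Pb^1$-bundles. The description of the diagonal as a vanishing locus is Beilinson's \cite{beilinson}, and using the class of the diagonal to find generators is a method of Ellingsrud and Str{\o}mme \cite{ES}. Describing $\Pb(F)$ by the single power series $e(F(1))$ is customary in topology; see \cite{strickland}. Proving nilpotence by means of empty intersections, and concluding by inverting a map modulo nilpotents, are both features of Annala's proof. Our contribution is the way these are combined, which makes it unnecessary to evaluate any correction term.

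\subsection*{Contents of the paper}

Section \ref{sect:background} fixes the notation and collects the background. Section \ref{sect:pbf} contains the proof. All derived schemes are qcqs (quasi-compact and quasi-separated), and all fiber products and vanishing loci are derived. A map of vector bundles is an \emph{inclusion} if its dual is surjective on $\pi_0$; its cofiber is then a vector bundle. The projective bundle $\Pb(E)$ classifies inclusions of line bundles into $E$, the universal one being $\Oc(-1) \hook E$.

\section{Background}\label{sect:background}

In this section, we recall the theories under study and prove the basic facts about Euler classes and ample line bundles that we need.

\subsection{Universal precobordism}

We follow \cite[Section 4.1]{thesis}. The group $\PCob(T \to Y)$ is generated by the equivalence classes $[V \to T]$ of projective morphisms for which $V \to Y$ is formally quasi-smooth. Disjoint union is identified with addition, and one imposes the \emph{double point relations}
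\begin{equation}\label{eq:dpt}
[W_0 \to T] = [D_1 \to T] + [D_2 \to T] - [\Pb_{D_1 \cap D_2}(\Oc(D_1) \oplus \Oc) \to T].
\end{equation}
Here $W \to \Pb^1 \times T$ is projective, $W \to \Pb^1 \times Y$ is formally quasi-smooth, $W_0$ is the fiber over $0$, and the fiber over $\infty$ is the sum of the virtual Cartier divisors $D_1$ and $D_2$. The bivariant operations are given by composition and fiber product of cycles, and the orientation of a quasi-smooth morphism $f: T' \to T$ is $\theta(f) = [T' \to T'] \in \PCob(T' \to T)$.

From now on, we fix a quotient $\Bb$ of $\PCob$ by a bivariant ideal, and a morphism $X \to Y$. For a derived $X$-scheme $T$, set
$$\Bb^\bullet(T) := \Bb(T \xrightarrow{\Id} T) \qquad \text{and} \qquad \Bb_Y(T) := \Bb(T \to Y).$$
In order to treat these simultaneously, \emph{we let $\Hb$ stand for either $\Bb^\bullet$ or $\Bb_Y$}. The bivariant product
$$[U \to T] \bullet [V \to T] = [U \times_T V \to T]$$
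makes $\Bb^\bullet(T)$ a commutative ring and $\Hb(T)$ a module over it. A projective quasi-smooth morphism $f: T' \to T$ induces functorial maps on $\Hb$, given by
$$f^*[V \to T] = [T' \times_T V \to T'] \qquad \text{and} \qquad f_*[V \to T'] = [V \to T].$$
On $\Bb_Y$ these are $\theta(f) \bullet -$ and the bivariant pushforward, and on $\Bb^\bullet$ they are the bivariant pullback and the Gysin pushforward. The following rules hold already for cycles, by the associativity of fiber products. In them, $c$ is a class in $\Bb^\bullet$ and $\alpha$ a class in $\Hb$.
\begin{enumerate}
\item \emph{Multiplicativity:} $f^*(c \bullet \alpha) = f^*c \bullet f^*\alpha$.
\item \emph{Projection formula:} $f_*(c \bullet f^*\alpha) = f_*c \bullet \alpha$. In particular, $f_*f^*\alpha = [T' \to T] \bullet \alpha$.
\item \emph{Push-pull formula:} $g^*f_* = f'_*g'^*$, where $f'$ and $g'$ are the base changes of $f$ and $g$ along each other.
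\end{enumerate}
We will use these operations only for inclusions of vanishing loci and for morphisms between smooth projective schemes over a common base. All such maps are projective and quasi-smooth.

\subsection{Euler classes}

The \emph{Euler class} of a vector bundle $F$ on $T$ is $e(F) := [V(0) \to T] \in \Bb^\bullet(T)$, where $V(s)$ denotes the vanishing locus of a section $s$. It commutes with pullbacks.

\begin{lem}\label{lem:euler}
Let $F$ be a vector bundle on $T$.
\begin{enumerate}
\item For every global section $s$ of $F$, we have $e(F) = [V(s) \to T]$.
\item If $F' \to F \to F''$ is a cofiber sequence of vector bundles, then $e(F) = e(F') \bullet e(F'')$.
\item For such a sequence, $[\Pb(F') \to \Pb(F)] = e(F''(1)) \in \Bb^\bullet(\Pb(F))$.
\end{enumerate}
\end{lem}
\begin{proof}
\begin{enumerate}
\item Let $y$ be the homogeneous coordinate of $\Pb^1$ that vanishes at $0$. The vanishing locus of the section $ys$ of $F(1)$ on $\Pb^1 \times T$ has fibers $V(0)$ and $V(s)$ over $0$ and $\infty$. Apply (\ref{eq:dpt}) with $D_2 = \emptyset$.

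\item The total spaces satisfy $F' \simeq F \times_{F''} T$. Hence $Z := T \times_{F''} T \simeq T \times_F F'$, and the second projection is a section of $F'|_Z$ with vanishing locus $Z \times_{F'} T \simeq T \times_F T$. Writing $h$ for the map $Z \to T$, the first part gives $e(F) = h_*h^*e(F') = e(F'') \bullet e(F')$.

\item Consider the section $\Oc(-1) \to F \to F''$ of $F''(1)$. Its vanishing locus classifies inclusions $\Ls \hook F$ together with a null-homotopy of $\Ls \to F''$, which is to say, inclusions $\Ls \hook F'$. It is therefore $\Pb(F')$, and the first part applies. \qedhere
\end{enumerate}
\end{proof}

\subsection{Ample line bundles}

A line bundle on $X$ is \emph{ample} if $X$ is covered by affine open subsets of the form $X_s = X \setminus V(s)$, where $s$ is a section of a positive power of it.\footnote{The zeroth power is also allowed in \cite{thesis}, which makes no difference. If $f$ is a function such that $X_f$ is an affine neighborhood of a point, then (\ref{eq:loc}) provides a global section $s$ of the line bundle that is nonzero at this point, and $X_{fs}$ is affine.} We call a vector bundle \emph{globally generated} if it admits a surjection from some $\Oc^{\oplus N}$.

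\begin{lem}\label{lem:ample}
If $X$ has an ample line bundle, then, for each vector bundle $F$ on $X$, there is a line bundle $A$ such that both $A$ and $F \otimes A$ are globally generated.
\end{lem}
\begin{proof}
For a section $s$ of a line bundle $\Ls$, the map of spectra
\begin{equation}\label{eq:loc}
\operatorname{colim}\big(\Gamma(X; F) \xrightarrow{s} \Gamma(X; F \otimes \Ls) \xrightarrow{s} \cdots \big) \to \Gamma(X_s; F)
\end{equation}
is an equivalence. This is clear if $X$ is affine and $\Ls$ is trivial. It follows for qcqs $X$ by Mayer--Vietoris induction, as filtered colimits commute with finite limits.

A suitable power $\Ls$ of the ample line bundle has finitely many sections $s$ whose loci $X_s$ are affine and cover $X$; in particular, $\Ls$ is globally generated. On each of these loci, $F$ is generated by finitely many sections. By (\ref{eq:loc}), their products with $s^k$ extend to global sections of $F \otimes \Ls^{\otimes k}$ for all large $k$. Take $A := \Ls^{\otimes k}$.
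\end{proof}

\section{Projective bundle formula}\label{sect:pbf}

We first treat trivial bundles. This allows us to attach a power series to each vector bundle, and the general formula then becomes a statement about these series.

\subsection{The case of trivial bundles}\label{ssect:trivial}

Let $T$ be a derived $X$-scheme, and let $x_0, \dots, x_n$ be the homogeneous coordinates of $\Pb^n$. We denote by
$$p: \Pb^n_T \to T, \qquad i: T \hook \Pb^n_T, \qquad j: \Pb^{n-1}_T \hook \Pb^n_T$$
the projection, the point $o := [0 : \cdots : 0 : 1]$, and the hyperplane $x_n = 0$.

\begin{lem}\label{lem:degeneration}
Let $n \geq 1$. If $\alpha \in \Hb(\Pb^n_T)$ satisfies $j^*\alpha = 0$, then $\alpha = i_*p_*\alpha$.
\end{lem}
\begin{proof}
We start with a construction in classical schemes over $\Zb$. Give $\Pb^1$ the coordinates $[y_0 : y_1]$, with $0 = [1:0]$, $1 = [1:1]$ and $\infty = [0:1]$, and consider the rational map
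$$\Pb^1 \times \Pb^n \dashrightarrow \Pb^n, \qquad (y, x) \mapsto [y_0x_0 : \cdots : y_0x_{n-1} : (y_0 - y_1)x_n].$$
Where $y_0 - y_1$ is invertible, its base scheme is given by $x_n = y_0 = 0$. Where $y_0$ is invertible, it is given by $x_0 = \cdots = x_{n-1} = y_0 - y_1 = 0$. The base scheme is thus
$$(\infty \times \Pb^{n-1}) \sqcup (1 \times o),$$
which is smooth over $\Zb$. Blowing it up gives a smooth projective $\Zb$-scheme $W$ with a map to $\Pb^1$ and two maps $u, v: W \to \Pb^n$, where $u$ comes from the second projection and $v$ extends the rational map.

The fiber $W_0$ is $\Pb^n$, and both $u$ and $v$ restrict to the identity on it. The fiber over $\infty$ is the sum of the strict transform $D_1$ of $\infty \times \Pb^n$ and the exceptional divisor $D_2$ over $\infty \times \Pb^{n-1}$. These are smooth over $\Zb$ and meet transversally. The map $u$ identifies $D_1$ with $\Pb^n$, and $v|_{D_1}$ is constant with value $o$, since this is so on the dense open subset $x_n \neq 0$. On $D_2$, and hence on $D_3 := \Pb_{D_1 \cap D_2}(\Oc(D_1) \oplus \Oc)$, the map $u$ factors through $j$.

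Now take the product of everything with $T$, keeping the notation. Applying (\ref{eq:dpt}) to the graph $W \hook \Pb^1 \times W$, we obtain
$$[W_0 \to W] = [D_1 \to W] + [D_2 \to W] - [D_3 \to W] \in \Bb^\bullet(W).$$
Multiply this by $u^*\alpha$ and apply $v_*$. By the projection formula, a term $[h: Z \to W]$ contributes $(vh)_*(uh)^*\alpha$. The contribution of $W_0$ is $\alpha$, and that of $D_1$ is $i_*p_*\alpha$. The other two vanish, because for them $(uh)^*\alpha$ is a pullback of $j^*\alpha$.
\end{proof}

Let $z := e(\Oc(1)) \in \Bb^\bullet(\Pb^n_T)$, so that $j^*z = z$. By Lemma \ref{lem:euler}, $z$ is the class of any coordinate hyperplane. Intersecting these hyperplanes, we find that $z^n = i_*1$ and $z^{n+1} = 0$.

\begin{prop}\label{prop:trivial}
Each $\alpha \in \Hb(\Pb^n_T)$ can be written uniquely as $\sum_{k=0}^n z^k \bullet p^*a_k$ with $a_k \in \Hb(T)$.
\end{prop}
\begin{proof}
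We argue by induction on $n$, the case $n = 0$ being trivial. Note that $z^n \bullet p^*a = i_*a$. By induction, there are unique $a_0, \dots, a_{n-1}$ for which $\beta := \alpha - \sum_{k<n} z^k \bullet p^*a_k$ is killed by $j^*$, and since $j^*z^n = 0$, any expression of $\alpha$ must begin with these. It remains to solve $\beta = i_*a_n$. By Lemma \ref{lem:degeneration}, $a_n = p_*\beta$ is a solution, and it is the only one because $p_*i_* = \Id$.
\end{proof}

\subsection{The Euler series of a vector bundle}

Put $R := \Bb^\bullet(X)$ and $M := \Bb(X \to Y)$. Proposition \ref{prop:trivial} provides identifications
$$\Bb^\bullet(\Pb^n_X) = R[[z]]/z^{n+1}R[[z]] \qquad \text{and} \qquad \Bb_Y(\Pb^n_X) = M[[z]]/z^{n+1}M[[z]],$$
which respect the ring and module structures, and under which $j^*$ is truncation. We may therefore make the following definition.

\begin{defn}
The \emph{Euler series} of a vector bundle $F$ on $X$ is the power series $\eps_F \in R[[z]]$ whose image in $\Bb^\bullet(\Pb^n_X)$ is $e(F(1))$ for every $n$.
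\end{defn}

For example, $\eps_\Oc = z$. By Lemma \ref{lem:euler}, Euler series are multiplicative in cofiber sequences. We need two more facts about them, both of which concern only their images modulo nilpotents.

\begin{lem}\label{lem:twist}
Let $A$ be a globally generated line bundle on $X$. Then $e(A) \in R$ is nilpotent, and $\eps_{F \otimes A} \equiv \eps_F$ modulo $e(A)$ for every vector bundle $F$ on $X$.
\end{lem}
\begin{proof}
Let $s_0, \dots, s_m$ generate $A$. Their vanishing loci have no common point, so $e(A)^{m+1} = 0$.

Fix $n$, and consider the bundle $F' := F(1)$ on $T := \Pb^n_X$. Let $H$ be the hyperplane bundle of $p: \Pb^m_T \to T$. By Proposition \ref{prop:trivial},
$$e(p^*F' \otimes H) = p^*c + e(H) \bullet c'$$
for some $c \in \Bb^\bullet(T)$ and $c' \in \Bb^\bullet(\Pb^m_T)$. Pulling back along a constant section of $p$, on which $H$ is trivial, shows that $c = e(F')$. Pulling back along the section $[s_0 : \cdots : s_m]$, on which $H$ becomes $A$, then shows that $e(F' \otimes A) - e(F')$ is divisible by $e(A)$. As $n$ was arbitrary, every coefficient of $\eps_{F \otimes A} - \eps_F$ is divisible by $e(A)$.
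\end{proof}

\begin{lem}\label{lem:nilpotent}
Suppose that $X$ has an ample line bundle. Let $F$ be a vector bundle of rank $d$ on $X$, and write $\eps_F = \sum_k a_kz^k$. Then $a_0, \dots, a_{d-1}$ are nilpotent.
\end{lem}
\begin{proof}
By Lemmas \ref{lem:ample} and \ref{lem:twist}, we may assume that $F$ is globally generated. Let $n < d$ and consider $p: \Pb^n_X \to X$. Since $p_*(z^n) = 1$, we have
$$b := p_*\big(e(F(1))\big) = a_n + \sum_{k<n} p_*(z^k)\, a_k.$$
By induction on $n$, it is enough to show that $b$ is nilpotent.

As $n + 1 \leq d$, each point of $X$ has an open neighborhood $U$ over which some global sections $s_0, \dots, s_n$ of $F$ are linearly independent in every fiber. The section $\sum_k x_ks_k$ of $F(1)$ then has no zeros over $U$. Its vanishing locus $Z$ is therefore empty over $U$, and $b = [Z \to X]$ by Lemma \ref{lem:euler}. Cover $X$ by finitely many such open subsets, and let $Z_1, \dots, Z_m$ be the corresponding loci. Then $b^m = [Z_1 \times_X \cdots \times_X Z_m \to X] = 0$, because the fiber product is empty.
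\end{proof}

\subsection{The general case}

We begin by computing the bivariant group of $\Pb(F)$ when $F$ is a subbundle of a trivial bundle.

\begin{prop}\label{prop:presentation}
Let $F \to \Oc^{\oplus N} \to G$ be a cofiber sequence of vector bundles on $X$, with $N \geq 1$, and let $\iota: \Pb(F) \hook \Pb^{N-1}_X$ be the induced embedding. Then $\eps_F\eps_G = z^N$, and the composition
$$\phi: M[[z]] \to M[[z]]/z^NM[[z]] = \Bb_Y(\Pb^{N-1}_X) \xrightarrow{\iota^*} \Bb_Y(\Pb(F))$$
is surjective, with kernel $\eps_FM[[z]]$.
\end{prop}
\begin{proof}
The first claim is the multiplicativity of Euler series. Write $P := \Pb(F)$.

The inclusion $\Oc(-1) \hook F$ is a nowhere-vanishing section of $F(1)$ on $P$, so $\phi$ kills $\eps_FM[[z]]$. Conversely, suppose that $\phi(m) = 0$. By Lemma \ref{lem:euler}, $\iota_*\iota^*$ is multiplication by $e(G(1))$, and so $\eps_Gm = z^Nm'$ for some $m' \in M[[z]]$. Multiplying by $\eps_F$ gives $z^Nm = z^N\eps_Fm'$, and hence $m = \eps_Fm'$.

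To prove surjectivity, consider the diagram
$$
\begin{tikzcd}
P \times_X P \arrow[r, "\iota'"] \arrow[d, "p_1"'] & \Pb^{N-1}_X \times_X P \arrow[r, "q_2"] \arrow[d, "q_1"] & P \\
P \arrow[r, "\iota"] & \Pb^{N-1}_X,
\end{tikzcd}
$$
whose square is Cartesian, and put $p_2 := q_2\iota'$. Let $Q$ be the cofiber of $\Oc(-1) \hook F$ on $P$, and let $\delta := e(q_1^*\Oc(1) \otimes q_2^*Q)$. The map $p_2$ is the projective bundle of $F|_P$, and the diagonal $\Delta$ is its subbundle $\Pb(\Oc(-1))$. Lemma \ref{lem:euler} therefore gives
$$\Delta_*1 = e(p_1^*\Oc(1) \otimes p_2^*Q) = \iota'^*\delta.$$
For any $\alpha \in \Bb_Y(P)$, the push-pull and projection formulas now yield
$$\iota^*q_{1*}(\delta \bullet q_2^*\alpha) = p_{1*}(\Delta_*1 \bullet p_2^*\alpha) = p_{1*}\Delta_*\Delta^*p_2^*\alpha = \alpha,$$
so $\iota^*$ is surjective.
\end{proof}

What remains is Weierstrass division.

\begin{thm}\label{thm:pbf}
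Let $\Bb$ be a bivariant quotient of $\PCob$, and let $X \to Y$ be a morphism of qcqs derived schemes such that $X$ has an ample line bundle. Let $E$ be a vector bundle of rank $r$ on $X$, with projective bundle $\pi: \Pb(E) \to X$. Then
$$\Bb(X \to Y)^{\oplus r} \to \Bb(\Pb(E) \to Y), \qquad (m_0, \dots, m_{r-1}) \mapsto \sum_{k=0}^{r-1} e(\Oc(1))^k \bullet \theta(\pi) \bullet m_k$$
is an isomorphism.
\end{thm}
\begin{proof}
By Lemma \ref{lem:ample}, there is a globally generated line bundle $A$ for which $E^\vee \otimes A$ is globally generated. Dualizing, we see that $F := E \otimes A^\vee$ sits in a cofiber sequence of vector bundles $F \to \Oc^{\oplus N} \to G$. Under the identification $\Pb(E) \simeq \Pb(F)$, the line bundle $\Oc_{\Pb(E)}(1)$ becomes $\iota^*(A^\vee(1))$. Setting $t := \eps_{A^\vee}$, the map of the theorem is therefore $(m_k) \mapsto \phi\big(\sum_k t^km_k\big)$. By Proposition \ref{prop:presentation}, it suffices to show that
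$$\Phi: M^{\oplus r} \oplus M[[z]] \to M[[z]], \qquad \big((m_k), m\big) \mapsto \sum_{k=0}^{r-1} t^km_k + \eps_Fm$$
is bijective.

Let $J \subset R$ be the ideal generated by $e(A)$, the first $r$ coefficients of $\eps_F$, and the first $N - r$ coefficients of $\eps_G$. By Lemmas \ref{lem:twist} and \ref{lem:nilpotent}, these finitely many generators are nilpotent, so $J$ is a nilpotent ideal. Modulo $JR[[z]]$, we have
$$t \equiv z, \qquad \eps_F \equiv z^rf, \qquad \eps_G \equiv z^{N-r}g$$
for some $f, g \in R[[z]]$, the first congruence being Lemma \ref{lem:twist} for the bundle $A^\vee$. The coefficient of $z^N$ in $\eps_F\eps_G = z^N$ gives $f(0)g(0) \equiv 1$ modulo $J$. Hence $f$ is a unit of $R[[z]]$, and the map
$$\Phi_0: \big((m_k), m\big) \mapsto \sum_{k=0}^{r-1} z^km_k + z^rfm$$
is bijective. By the above congruences, $\Phi\Phi_0^{-1} = \Id + \nu$, where $\nu$ is an $R$-linear endomorphism of $M[[z]]$ with image in $J \cdot M[[z]]$. As $J$ is nilpotent, so is $\nu$. Thus $\Phi$ is bijective.
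\end{proof}

\section{Conclusion}

The double point relation entered the proof twice: with $D_2 = \emptyset$ in Lemma \ref{lem:euler}, and for one blowup of $\Pb^1 \times \Pb^n$ in Lemma \ref{lem:degeneration}. The precise form of its last term played no role; it only mattered that this term lies over $D_2$.

Every derived scheme needed for Theorem \ref{thm:pbf} is projective over $X$. The proof therefore applies word for word to quotients of the theory $\PCob^*_S$ of quasi-projective derived $S$-schemes, including the bivariant algebraic cobordism $\Omega^*_S$ of \cite{thesis}. For these theories, the formal group law can now be obtained after the projective bundle formula, by the formal argument of \cite[Section 6.1.1]{thesis}.

Ampleness was used only through Lemma \ref{lem:ample}. In \cite{base}, Annala proves a variant of the formula for a modified theory $\PCob'$ on derived schemes that merely have an ample family of line bundles. We have not treated that variant.

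\end{document}
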